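\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newcommand{\de}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\spanned}{span}
\DeclareMathOperator{\hor}{hor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainone}{Main Theorem 1}
\newtheorem*{maintwoa}{Main Theorem 2A}
\newtheorem*{maintwob}{Main Theorem 2B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title[Ideal Lagrangian submanifolds and totally complex surfaces]{Minimal $\delta(2)$-ideal Lagrangian submanifolds and totally complex surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

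\begin{document}

\begin{abstract}
Dekimpe, Van der Veken and Vrancken attached to a minimal $\delta(2)$-ideal Lagrangian submanifold of $\CC^n$ a map into $\HH P^{n-1}$, and proved that its image, if not a point, is a minimal totally complex surface. We deduce this from a single equation: the vanishing of the torsion of $\HH P^{n-1}$, split into two orthogonal parts. For $n=3$ we also prove their two correspondence theorems, simultaneously and by an explicit formula. There the word ``anti-symmetric'' has to be given the meaning that it has in their proofs.
\end{abstract}

\maketitle

\section*{Introduction}

The intrinsic curvature of a Riemannian manifold restricts the ways in which it can lie in a Euclidean space. Chen's $\delta$-invariants \cite{Chen,book} express such restrictions as sharp inequalities. The first of them, $\delta(2)$, is the scalar curvature minus the smallest sectional curvature. It is non-positive on a minimal submanifold of a Euclidean space, and such a submanifold is \emph{$\delta(2)$-ideal} when $\delta(2)$ vanishes identically.

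Let $M^n$, $n\geq3$, be a connected minimal $\delta(2)$-ideal Lagrangian submanifold of $\CC^n$. As in \cite{DVV}, we always assume that its second fundamental form has no zeros. The planes of least sectional curvature then form a smooth distribution
\[
\DD_1=\spanned\{E_1,E_2\},
\]
with $E_1,E_2$ orthonormal. Write $j$ for the complex structure of $\CC^n$ and $\HH^n=\CC^n\oplus i\CC^n$. After orienting $\DD_1$, on a double cover if necessary, one obtains a map
\[
\psi=[E_1+iE_2]:M^n\to\HH P^{n-1}.
\]
It was introduced by Dekimpe, Van der Veken and Vrancken \cite{DVV}. The three theorems below are theirs, and our purpose is to give them simpler proofs. A surface in $\HH P^{n-1}$ is \emph{totally complex} if, for a suitable basis $\{I,J,K\}$ of the quaternionic structure, $I$ preserves its tangent planes and $J$ maps them to normal planes.

\begin{mainone}
For a minimal $\delta(2)$-ideal Lagrangian submanifold $M^n\subset\CC^n$ the following holds.
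\begin{itemize}
\item[(1)] The map $\psi$ is constant if and only if $\DD_1$ is totally geodesic.
\item[(2)] If $\psi$ is not constant, then $\psi(M^n)$ is a minimal totally complex surface in $\HH P^{n-1}$.
\end{itemize}
\end{mainone}

In (2) the rank of $\psi$ is two, except at points where $\DD_1$ happens to be totally geodesic. Such points are tacitly excluded in \cite{DVV}. We allow them and show that they only produce branch points of the surface.

For $n=3$ the surfaces that occur are singled out by a condition on their second fundamental form, called anti-symmetry. We use this condition in the form in which it enters the proofs of \cite{DVV}; see Definition \ref{def:anti}. The remark after that definition explains why the wording of \cite[Definition 1.6]{DVV} cannot be taken literally. Submanifolds are connected and immersed, and conditions on a surface are imposed away from its branch points.

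\begin{maintwoa}
If $n=3$ and $\DD_1$ is integrable but not totally geodesic, then the surface $\psi(M^3)$ is anti-symmetric. Up to an isometry of $\HH P^2$, every minimal anti-symmetric totally complex surface is the image of such an $M^3$.
\end{maintwoa}

\begin{maintwob}
If $n=3$ and $\DD_1$ is nowhere integrable, then the surface $\psi(M^3)$ is anti-symmetric. Conversely, let $N\subset\HH P^2$ be a minimal anti-symmetric totally complex surface and let $f\not\equiv0$ satisfy $\Delta f=-4f$ on $N$. These data give a minimal $\delta(2)$-ideal Lagrangian submanifold $M^3\subset\CC^3$ for which $\DD_1$ is nowhere integrable and $\psi(M^3)=N$, up to an isometry of $\HH P^2$.
\end{maintwob}

Here ``nowhere integrable'' means integrable on no open set. More precisely, as in the construction of \cite{DVV}, the Frobenius condition fails exactly at the points lying over $\{f\neq0\}$.

The proof of Main Theorem 1 in \cite{DVV}, the only earlier one we know, quotes a list of relations between the connection coefficients of a special frame. It then evaluates the mean curvature of the image through the curvature tensor. We need neither step. The identity $\de^\nabla\de\psi=0$, valid for every smooth map, splits into two orthogonal parts because $M^n$ is Lagrangian. One part says that the image is a totally complex surface, and the other then says that it is minimal. For $n=3$, the original proofs treat the two cases separately, construct special coordinates and match the resulting partial differential equations. We instead recover the frame $E_1,E_2,E_3$ from the surface and write down the immersion.

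Several ingredients come from earlier work. The pointwise Lemma \ref{lem:h}, which we reprove, is due to Chen \cite{Chen} and to Chen, Dillen, Verstraelen and Vrancken \cite{CDVV}. The mechanism behind minimality is that of the twistor construction of Eells and Salamon \cite{ES}; see also \cite{SW}. In their language, the complex line through $E_1+iE_2$ is a $J_2$-holomorphic lift of $\psi$, although we use no result of that theory. The immersion \eqref{eq:F} is Bryant's twisted special Lagrangian cone \cite[Example 4]{Bryant2}, which goes back to \cite{Bryant1}. We verify its properties directly.

Section \ref{sec:prel} fixes the notation. Main Theorem 1 is proved in Section \ref{sec:one}, and Main Theorems 2A and 2B in Section \ref{sec:two}. Section \ref{sec:ref}, which is not needed for these proofs, describes the link with minimal Lagrangian surfaces in $\CC P^2$.

\section{Preliminaries}\label{sec:prel}

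\subsection{Riemannian submanifolds}
Let $\psi$ be a smooth map into a Riemannian manifold, and let $\nabla$ be the Levi-Civita connection of the target, acting on vector fields along $\psi$. For a $1$-form $\eta$ with values in such fields, put
\[
\de^\nabla\eta(X,Y)=\nabla_X(\eta(Y))-\nabla_Y(\eta(X))-\eta([X,Y]).
\]
Since $\nabla$ has no torsion, $\de^\nabla\de\psi=0$.

A weakly conformal map $\psi$ from a connected Riemann surface is harmonic if $\nabla_{\partial_u}\psi_u+\nabla_{\partial_v}\psi_v=0$ in conformal coordinates $(u,v)$. It is then a minimal immersion wherever $\de\psi\ne0$. Unless $\psi$ is constant, the zeros of $\de\psi$ are isolated branch points \cite{GOR}.

\subsection{$\delta(2)$-ideal Lagrangian immersions}
A submanifold $M^n\subset\CC^n$ is Lagrangian if $jTM$ is its normal bundle. If $h$ is its second fundamental form, differentiating $\langle Y,jZ\rangle=0$ shows that $\langle h(X,Y),jZ\rangle$ is totally symmetric. With $K$ the sectional curvature, we have $\tau=\sum_{r<s}K(E_r\wedge E_s)$ for any orthonormal basis, and $\delta(2)=\tau-\inf K$. Put $\DD_2=\{X: h(X,\cdot)=0\}$.

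\begin{lemma}\label{lem:h}
A minimal Lagrangian submanifold of $\CC^n$ with $h$ nowhere zero is $\delta(2)$-ideal if and only if $\DD_2$ has codimension at most two everywhere. In that case $\DD_1=\DD_2^\perp$ is the unique plane of least curvature. For any orthonormal frame $E_1,E_2$ of $\DD_1$ there are real $1$-forms $a,b$ with
\begin{equation}\label{eq:h}
h(\cdot,E_1)=a\,jE_1+b\,jE_2,\qquad h(\cdot,E_2)=b\,jE_1-a\,jE_2 .
\end{equation}
The form $\theta=a-ib$ vanishes on $\DD_2$ and satisfies $\theta(E_2)=i\theta(E_1)\neq0$.
\end{lemma}

\begin{proof}
For any orthonormal basis write $h_{rs}=h(E_r,E_s)$. The Gauss equation and minimality give $K(E_1\wedge E_2)=\langle h_{11},h_{22}\rangle-|h_{12}|^2$ and $2\tau=-\sum_{r,s}|h_{rs}|^2$. Hence
\[
2\bigl(K(E_1\wedge E_2)-\tau\bigr)=|h_{11}+h_{22}|^2+\sum_{\max(r,s)>2}|h_{rs}|^2 .
\]
So $K\geq\tau$, with equality exactly for the planes whose orthogonal complement lies in $\DD_2$. As $h$ is traceless and non-zero, $\DD_2$ has codimension at least two. This proves the first two assertions.

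Put $a=\langle h(\cdot,E_1),jE_1\rangle$ and $b=\langle h(\cdot,E_1),jE_2\rangle$. Total symmetry and $h_{22}=-h_{11}$ give \eqref{eq:h}, as well as $a(E_2)=b(E_1)$ and $b(E_2)=-a(E_1)$. Thus $\theta(E_2)=i\theta(E_1)$, and this is non-zero because $h\ne0$.
\end{proof}

The distribution $\DD_2$ is integrable, since for sections $X,Y$ of $\DD_2$ the Codazzi equation reads $h([X,Y],\cdot)=0$.

\subsection{Quaternionic projective space}
We regard $\CC^n$ as $(\R+j\R)^n\subset\HH^n$ and let scalars act on the left. Complex-valued functions and forms, such as $\theta$, take their values in $\CC_i=\R+i\R$. Note that $cj=j\bar c$ for $c\in\CC_i$. The metric of $\HH P^{n-1}$ is the one for which the Hopf map $S^{4n-1}\to\HH P^{n-1}$, $x\mapsto[x]=\HH x$, is a Riemannian submersion. The group $\mathrm{Sp}(n)$ acts on the right by isometries.

Let $\psi=[x]$, where $x$ is a map into the unit sphere. The Hopf map identifies vector fields along $\psi$ with sections $v$ of $(\HH x)^\perp$, and left multiplication by $i,j,k$ is a basis $\{I,J,K\}$ of the quaternionic structure. Let $\hor$ be the orthogonal projection onto $(\HH x)^\perp$, and write
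\[
\de x=\alpha x+\chi,\qquad \chi=\hor\de x,
\]
where $\alpha$ takes values in $\operatorname{Im}\HH$. Then $\chi$ represents $\de\psi$, and
\begin{equation}\label{eq:nabla}
\nabla v=\hor\de v-\alpha v,\qquad\text{hence}\qquad \de^\nabla\eta=\hor\de\eta-\alpha\wedge\eta .
\end{equation}
Indeed, replacing $x$ by $qx$, with $q$ a function into the unit quaternions, replaces $v$ by $qv$ and $\alpha$ by $(\de q+q\alpha)q^{-1}$. It therefore multiplies $\hor\de v-\alpha v$ by $q$. Along any curve we may choose $q$ so that $\alpha=0$, and then \eqref{eq:nabla} is the usual formula for the connection of a Riemannian submersion along a horizontal curve.

\begin{definition}\label{def:anti}
A minimal totally complex surface in $\HH P^2$, with second fundamental form $\sigma$, is \emph{anti-symmetric} if locally there are a basis $\{I,J,K\}$ and an orthonormal tangent frame $e_1$, $e_2=Ie_1$ such that
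\[
\sigma(e_1,e_1)=-\sigma(e_2,e_2)=\xi+\beta Je_1,\qquad \sigma(e_1,e_2)=I\xi-\beta Ke_1 ,
\]
where $\beta$ has no zeros and $\xi$ is a unit vector field orthogonal to $e_1,Ie_1,Je_1,Ke_1$.
\end{definition}

With $i$ acting as $I$, the condition reads
\begin{equation}\label{eq:anti}
\sigma(c'e_1,ce_1)=cc'\xi+\beta J(cc'e_1),\qquad c,c'\in\CC_i .
\end{equation}
It is preserved by $(e_1,\xi,J)\mapsto(ce_1,c^2\xi,Jc)$ for $|c|=1$, and by changing the signs of $(e_2,I,K)$ or of $(\beta,J,K)$. So it holds in every orthonormal frame with the same function $\beta>0$, and the frame then determines $I,J,K$ and $\xi$.

\begin{remark}
Definition \ref{def:anti}, including $|\xi|=1$ and $\beta\neq0$, is the starting point of the proof of \cite[Proposition 3.2]{DVV}. The printed definition \cite[Definition 1.6]{DVV} asks instead that $\langle\sigma(X,Y),JZ\rangle$ and $\langle\sigma(X,Y),KZ\rangle$ be skew in $Y,Z$. Equation \eqref{eq:anti} gives this only for $Y\perp Z$. A tensor that is symmetric in $X,Y$ and skew in all $Y,Z$ vanishes, whereas $\beta\ne0$ on $\psi(M^3)$ by Proposition \ref{prop:direct}. Nor is skew-symmetry sufficient for the converse statements: a totally geodesic $\CC P^1$ has it, but is not of the form $\psi(M^3)$, by the same proposition. Main Theorems 2A and 2B show that Definition \ref{def:anti} describes exactly the surfaces that occur.
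\end{remark}

\section{Proof of Main Theorem 1}\label{sec:one}

Put $x=(E_1+iE_2)/\sqrt2$ and $T=TM\oplus iTM$. Since $M^n$ is Lagrangian, we have the orthogonal splitting
\[
\HH^n=T\oplus jT .
\]
The projection $\hor$ maps $T$ into itself, because $x,ix\in T$ and $jx,kx\in jT$.

\begin{proof}[Proof of Main Theorem 1]
The component of $\de x$ in $\DD_1\oplus i\DD_1$ is $i\rho x$, where $\rho=\langle\de E_2,E_1\rangle$. Its component in $jT$ is $j\theta x$, since \eqref{eq:h} says that $h(\cdot,E_1)+ih(\cdot,E_2)=j(a-ib)(E_1+iE_2)$. The remaining component lies in $\DD_2\oplus i\DD_2$ and so is horizontal. Thus
\[
\de x=(i\rho+j\theta)x+\chi,\qquad \chi\text{ with values in }\DD_2\oplus i\DD_2 .
\]
As $h(\cdot,\DD_2)=0$, derivatives of sections of $\DD_2$ are tangent to $M^n$. Therefore $\de\chi$ takes values in $T$, and \eqref{eq:nabla} gives
\[
0=\de^\nabla\chi=\underbrace{\hor\de\chi-i\rho\wedge\chi}_{\text{in }T}\;-\;\underbrace{j\theta\wedge\chi}_{\text{in }jT}.
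\]
Both parts must vanish:
\begin{equation}\label{eq:key}
\theta\wedge\chi=0,\qquad \hor\de\chi=i\rho\wedge\chi .
\end{equation}

Since $\theta$ has no zeros, the first equation means that $\chi=\theta w$ for a section $w$ of $\DD_2\oplus i\DD_2$. Now $\DD_1$ is totally geodesic when the derivatives of $E_1,E_2$ along $\DD_1$ have no component in $\DD_2$, that is, when $\chi$ vanishes on $\DD_1$. This is equivalent to $w=0$, hence to $\de\psi=0$, which proves (1).

In general $\de\psi$ vanishes on $\DD_2$. So locally $\psi$ factors through the projection along the leaves of $\DD_2$ onto a transversal surface $S$. Where $w\neq0$, the map $\psi|_S$ is an immersion with tangent plane $\CC_iw$. This plane is invariant under $i$ and orthogonal to its image under $j$, so the surface is totally complex.

For minimality, \eqref{eq:nabla} and \eqref{eq:key} give
\[
\de^\nabla(i\chi)=i(\hor\de\chi-i\rho\wedge\chi)-ji\,\theta\wedge\chi=0 .
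\]
Choose isothermal coordinates for the metric $|\theta|^2$ on $S$, with $\theta(\partial_v)=i\theta(\partial_u)$. Then $\psi_v=i\psi_u$, so $\psi|_S$ is weakly conformal, and
\[
\nabla_{\partial_u}\psi_u+\nabla_{\partial_v}\psi_v=-\de^\nabla(i\chi)(\partial_u,\partial_v)=0 .
\]
Hence $\psi|_S$ is constant or is a minimal immersion with at most isolated branch points. In particular the interior of $\{\de\psi=0\}$ is closed in $M^n$. If $\psi$ is not constant this interior is empty, so no $\psi|_S$ is constant. This proves (2).
\end{proof}

\section{Proof of Main Theorem 2A and Main Theorem 2B}\label{sec:two}

Let $n=3$ and let $E_3$ be a unit section of $\DD_2$. By Lemma \ref{lem:h} there are real $1$-forms such that
\begin{equation}\label{eq:real}
\begin{aligned}
\de E_1&=-\rho E_2+\varphi_1E_3+a\,jE_1+b\,jE_2,\\
\de E_2&=\rho E_1+\varphi_2E_3+b\,jE_1-a\,jE_2,\\
\de E_3&=-\varphi_1E_1-\varphi_2E_2 .
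\end{aligned}
\end{equation}
Substitute
\begin{equation}\label{eq:subs}
x=\frac{E_1+iE_2}{\sqrt2},\quad e=E_3,\quad y=\frac{E_1-iE_2}{\sqrt2},\quad \varphi=\frac{\varphi_1+i\varphi_2}{\sqrt2},\quad\theta=a-ib .
\end{equation}
For arbitrary $\HH^3$-valued functions $E_1,E_2,E_3$, the system \eqref{eq:real} is then equivalent to
\begin{equation}\label{eq:quat}
\de\begin{pmatrix}x\\ e\\ y\end{pmatrix}=
\begin{pmatrix}i\rho+j\theta&\varphi&0\\ -\bar\varphi&0&-\varphi\\ 0&\bar\varphi&-i\rho+j\bar\theta\end{pmatrix}
\begin{pmatrix}x\\ e\\ y\end{pmatrix}.
\end{equation}
We first show that this system characterizes the anti-symmetric surfaces.

\subsection{Anti-symmetric surfaces}
Call $(x,e,y)$ a \emph{frame} if these vectors are the rows of a matrix in $\mathrm{Sp}(3)$. Consider a frame on a surface with
\[
\de x=(i\rho+j\theta)x+\varphi e,\qquad \hor\de e=(i\kappa+j\nu)e+\eta y,
\]
where $\rho,\kappa$ are real, $\theta,\varphi,\nu$ are complex and $\eta$ is quaternionic. Suppose that $[x]$ is an immersion. Its metric is $g=|\varphi|^2$ and its tangent plane is $\CC_ie$. Taking the normal part of $\nabla_X(ce)$ in \eqref{eq:nabla}, for constant $c\in\CC_i$, we find
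\begin{equation}\label{eq:sigma}
\sigma(X,ce)=c\,\eta(X)\,y+j\bigl(\bar c\,\nu(X)-c\,\theta(X)\bigr)e .
\end{equation}

\begin{proposition}\label{prop:direct}
If $M^3\subset\CC^3$ is a minimal $\delta(2)$-ideal Lagrangian submanifold and $\DD_1$ is not totally geodesic, then $\psi(M^3)$ is anti-symmetric.
\end{proposition}

\begin{proof}
By \eqref{eq:quat} we have $\chi=\varphi e$, $\eta=-\varphi$ and $\nu=0$. Away from branch points, \eqref{eq:key} gives $\theta=m\varphi$ with $m\neq0$. So \eqref{eq:sigma} becomes $\sigma(c'e,ce)=-cc'y-jm\,cc'e$. This is \eqref{eq:anti} with $e_1=e$, $\xi=-y$, $\beta=|m|$, $I=i$ and $J=-jm/|m|$.
\end{proof}

\begin{proposition}\label{prop:frame}
Let $N$ be a simply connected minimal anti-symmetric totally complex surface in $\HH P^2$. After an isometry of $\HH P^2$, it is given by $[E_1+iE_2]$, where $E_1,E_2,E_3:N\to\CC^3$ form a unitary basis and satisfy \eqref{eq:real}, with $g=|\varphi|^2$ and $\theta$ nowhere zero.
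\end{proposition}

\begin{proof}
Suppose first that $N$ is not a sphere, so that it has a global orthonormal tangent frame $e_1,e_2$. This determines $I,J,K$ and $\xi$. At each point exactly two lifts $\pm x$ represent $I,J,K$ by $i,j,k$, and since $N$ is simply connected we can choose $x$ smoothly. Let $e$ and $y$ represent $e_1$ and $-\xi$. Then $(x,e,y)$ is a frame, and comparing \eqref{eq:sigma} with \eqref{eq:anti} for $c=1,i$ gives $\eta=-\varphi$, $\nu=0$ and $\theta=-\beta\varphi$. The matrix $\Omega$ defined by $\de(x,e,y)^t=\Omega\,(x,e,y)^t$ is skew-Hermitian, so
\[
\Omega=\begin{pmatrix}i\rho+j\theta&\varphi&0\\ -\bar\varphi&i\kappa&-\varphi\\ 0&\bar\varphi&-i\rho'+j\bar\theta'\end{pmatrix}
\]
with $\rho'$ real and $\theta'$ complex. We use $\de\Omega=\Omega\wedge\Omega$ to reach \eqref{eq:quat}. Note that multiplying the whole frame by $\exp(is)$, with $s$ a real function, preserves $[x]$, $\varphi$ and the shape of $\Omega$, and replaces
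\begin{equation}\label{eq:gauge}
(\kappa,\theta,\theta')\quad\text{by}\quad\bigl(\kappa+\de s,\ \exp(-2is)\,\theta,\ \exp(2is)\,\theta'\bigr).
\end{equation}

The $(2,2)$ entry gives $i\,\de\kappa=-\bar\varphi\wedge\varphi-\varphi\wedge\bar\varphi=0$, so by \eqref{eq:gauge} we may assume $\kappa=0$. The $(1,2)$ and $(3,2)$ entries now give
\[
\de\varphi=i\rho\wedge\varphi=i\rho'\wedge\varphi,\qquad\theta'\wedge\varphi=0 .
\]
A real $1$-form whose product with $\varphi$ vanishes is zero, so $\rho'=\rho$. Also $\theta'=c\,\theta$ for a complex function $c$, since $\theta$ is a nowhere zero multiple of $\varphi$. The $(1,1)$ entry gives
\[
i\,\de\rho=\theta\wedge\bar\theta-\varphi\wedge\bar\varphi,\qquad \de\theta=-2i\rho\wedge\theta,
\]
and the $(3,3)$ entry gives the same two equations with $\theta'$ in place of $\theta$. Hence $|c|=1$ and $\de c\wedge\varphi=0$. As $i\,\de c/c$ is real, $c$ is constant. A constant $s$ in \eqref{eq:gauge} makes $c=1$, and we have \eqref{eq:quat}.

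Define $E_1,E_2,E_3$ by \eqref{eq:subs}. They are again the rows of a matrix in $\mathrm{Sp}(3)$, so after an isometry they are the standard basis at one point. The coefficients of \eqref{eq:real} lie in $\R+j\R$ and preserve the splitting $\CC^3\oplus i\CC^3$. The components of $E_1,E_2,E_3$ in $i\CC^3$ therefore solve a homogeneous linear system and vanish at one point, hence everywhere.

Finally, $N$ cannot be a sphere. On a small disc the above applies, and $\theta=m\varphi$ with $|m|=\beta$. The formulas for $\de\varphi$ and $\de\theta$ give $(\de m+3im\rho)\wedge\varphi=0$, that is, $\de(m^{1/3}\varphi)=0$. So $\beta^{2/3}g$ is a flat metric on $N$.
\end{proof}

\subsection{Proof of both theorems}
A totally geodesic distribution is integrable, so Proposition \ref{prop:direct} contains the first assertion of each theorem.

\begin{proof}[Proof of the converse assertions]
Let $N$ be a minimal anti-symmetric totally complex surface and let $\Delta f=-4f$. For Main Theorem 2A we take $f=0$. Replace $N$ by its universal cover, which has the same image, and apply Proposition \ref{prop:frame}. Orient $N$ so that the Hodge star satisfies $*\varphi_1=\varphi_2$. Then $*\varphi=-i\varphi$ and $\varphi\wedge\bar\varphi=-2i\,\vol$.

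By \eqref{eq:quat}, $\de e=-\bar\varphi x-\varphi y$, so $\de(\bar\varphi x)=-\de(\varphi y)$. The left side has no $y$-component and the right side has no $x$-component. Both therefore equal their $e$-component, which is $\varphi\wedge\bar\varphi\,e$. Since $*\de e=-i\bar\varphi x+i\varphi y$, we obtain
\begin{equation}\label{eq:laplace}
\de{*\de e}=-2i\,\varphi\wedge\bar\varphi\,e=-4e\,\vol .
\end{equation}
The $\CC^3$-valued form $e\,{*\de f}-f\,{*\de e}$ has differential $(e\Delta f-f\Delta e)\vol=0$. We can thus define
\begin{equation}\label{eq:F}
F=te+B,\qquad\text{where}\quad \de B=e\,{*\de f}-f\,{*\de e},
\end{equation}
on $M^3=N\times\{t>0\}$. By \eqref{eq:real},
\[
\de F=(f\varphi_2-t\varphi_1)E_1-(f\varphi_1+t\varphi_2)E_2+(\de t+*\de f)E_3 .
\]
The product of the three coefficients is $(t^2+f^2)\,\varphi_1\wedge\varphi_2\wedge\de t\neq0$. So $F$ is an immersion whose tangent space is the real span of the unitary basis $E_1,E_2,E_3$, and it is therefore Lagrangian.

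The normal parts of \eqref{eq:real} show that $h(\cdot,E_3)=0$ and that \eqref{eq:h} holds. In particular $h$ has no zeros. The immersion is minimal, because
\[
\sum_r\langle h(E_r,E_r),jX\rangle=\sum_r\langle h(X,E_r),jE_r\rangle=a(X)-a(X)=0 .
\]
By Lemma \ref{lem:h} it is $\delta(2)$-ideal, with $\DD_1=\spanned\{E_1,E_2\}$. Hence $\psi(M^3)$ is the given surface, and $\DD_1$ is not totally geodesic by Main Theorem 1. Finally, $\DD_1$ is the kernel of $\omega=\de t+*\de f$, and
\[
\omega\wedge\de\omega=-4f\,\de t\wedge\vol .
\]
For $f=0$ the distribution is integrable, which proves Main Theorem 2A. For $f\not\equiv0$ the Frobenius condition fails wherever $f\ne0$. This set is dense, since by unique continuation a non-zero eigenfunction of the Laplacian on a connected manifold vanishes on no open set. This proves Main Theorem 2B.
\end{proof}

\section{Reformulation of the Main Theorems}\label{sec:ref}

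In \cite[Section 4]{DVV}, anti-symmetric surfaces are related to minimal Lagrangian surfaces in $\CC P^2$ by comparing differential equations. The map $e$ makes this relation explicit. Recall that a surface in $S^5$ is minimal Legendrian if and only if its cone is minimal Lagrangian. Locally, these surfaces are the horizontal lifts of the minimal Lagrangian surfaces in $\CC P^2$; see \cite{Haskins}. The second part of the next proposition belongs to Bryant's description of austere special Lagrangian $3$-folds \cite{Bryant2}.

\begin{proposition}
\leavevmode
\begin{itemize}
\item[(1)] Let $e:N\to S^5$ be minimal Legendrian without totally geodesic points, with orthonormal tangent frame $E_1,E_2$. Then $[E_1+iE_2]$ is a minimal anti-symmetric totally complex surface with metric $g=\frac12|\de e|^2$. Locally and up to isometry, all such surfaces arise in this way.
\item[(2)] Near a point where $\de\psi\neq0$, every minimal $\delta(2)$-ideal Lagrangian submanifold of $\CC^3$ is given by \eqref{eq:F} on an open subset of $N\times\R$, for such an $e$ and a solution of $\Delta_g f=-4f$.
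\end{itemize}
\end{proposition}

\begin{proof}
(1) The radial direction of the cone $te$ lies in $\DD_2$, so the cone is $\delta(2)$-ideal with $E_3=e$. By \eqref{eq:real} we have $|\de e|^2=2|\varphi|^2$, and Main Theorem 1 and Proposition \ref{prop:direct} apply. The converse is the case $f=0$ of \eqref{eq:F}.

(2) Since $\varphi$ is a non-zero multiple of $\theta$, the map $e=E_3$ descends to the local leaf space $N$ of $\DD_2$, and $\de e$ acts on $\DD_1$ as an orientation-preserving similarity. Restricting the frame to a transversal surface, we see as in Section \ref{sec:two} that $e$ is of the kind described in (1) and satisfies \eqref{eq:laplace}. The position vector $F$ satisfies
\[
\de F=\omega e+t\,\de e-f\,{*\de e}
\]
for real functions $t,f$, where $\omega$ is dual to $E_3$. Differentiating gives
\[
(\de t-\omega)\wedge\de e=\de f\wedge{*\de e},\qquad \de\omega=-4f\,\vol .
\]
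Inserting $E_3$ in the first equation shows that $E_3t=1$ and $E_3f=0$. So $f$ is a function on $N$, and that equation becomes $(\de t+*\de f-\omega)\wedge\de e=0$. Hence $\omega=\de t+*\de f$, which is \eqref{eq:F}, and the second equation says that $\Delta_g f=-4f$.
\end{proof}

\end{document}
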